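\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{glAss}{Global Assumption}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\alph*.,ref=\alph*}
\newlist{assume}{enumerate}{1}
\setlist[assume]{label=\arabic*.}
\newlist{pfenum}{enumerate}{1}
\setlist[pfenum]{label=\arabic*$^\circ$}
\newenvironment{steps}{\begin{proof}\hfill\begin{pfenum}}{\end{pfenum}\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
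\newcommand{\T}{\mathcal{T}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\ps}{\mathscr{P}}
\newcommand{\dd}{\boldsymbol{\delta}^2_1}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\lp}{\operatorname{Lp}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\hull}{\operatorname{Hull}}

\title{Local Definability of $\hod$ in $L(\R)$\\ without the Club Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming large cardinals, we show that in $L(\R)$ a single formula, without parameters or additional predicates, defines $\hod\|\lambda$ over $H(\lambda)$ for every cardinal $\lambda\in[\dd,\Theta]$. This removes the club measure and the parameter $\hod\|\eta$ from Kasum's local definition of $\hod\|\eta^{+\hod}$. We also show that the bound $\dd$ is optimal. On a club of $\eta<\dd$, the premouse $\hod\|\eta^{+\hod}$ is definable over $H(\eta^+)$ from $\hod\|\eta$ if and only if $\eta$ has uncountable cofinality.
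\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Results}

Our background theory is $\mathrm{ZFC}$, with the large cardinals used in \cite{Ka}.

\begin{glAss}
Some measurable cardinal lies above infinitely many Woodin cardinals.\qed
\end{glAss}

It follows that $L(\R)\models\mathrm{AD}+\mathrm{DC}$. Unless we say otherwise, $\hod$, $\Theta$, $\dd$, cardinals, cofinalities, power sets and the sets $H(\lambda)$ are computed in $L(\R)$. Here $H(\lambda)$ consists of the sets whose transitive closure injects into an ordinal below $\lambda$.

By the work of Steel \cite{St95} and Woodin (see \cite{SW}), $\hod\cap V_\Theta$ is the universe of a premouse, which we call $\hh$. For an infinite cardinal $\eta<\Theta$ of $\hod$, we put
\[
\hh_\eta:=\hh\|\eta\qquad\text{and}\qquad \hh_\eta^+:=\hh\|\eta^{+\hod}.
\]

One way to test the analogy between $\hh$ and a core model is to ask how much of the universe is needed to pass from $\hh_\eta$ to $\hh^+_\eta$. For the core model $K$ of a $\mathrm{ZFC}$ universe having no inner model with a Woodin cardinal, the answer comes from Gitik, Schindler and Shelah \cite[Lemma 3.5]{GSS}. In that universe, if $\alpha\geq\omega_2$ is a cardinal of $K$, then $K\|\alpha^{+K}$ is definable over $H(\alpha^+)$ from $K\|\alpha$.

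Kasum proved a counterpart for $\hh$, and this is the closest earlier result that we know of. Let $\mu_\eta$ be the trace on $L(\R)$ of the club filter of $V$ on $[\eta]^\omega$. Write
\[
\LL^\eta_\xi:=L_\xi(\hh_\eta^\omega)[\mu_\eta],
\]
where the hierarchy starts from the transitive closure of $\{\hh_\eta,\hh_\eta^\omega\}$ and each level carries the predicate $\mu_\eta$. Let $\chi_\eta$ be the least $\chi>\eta$ such that $\LL^\eta_\chi$ satisfies $\mathrm{ZF}^-+{}$``$\ps([\eta]^\omega)$ exists''.

\begin{theorem}[Kasum \cite{Ka}]\label{kasum}
For every $\hod$-cardinal $\eta\in[\dd,\Theta)$, the premouse $\hh_\eta^+$ is an element of $\LL^\eta_{\chi_\eta}$ which is definable there from $\hh_\eta$.\qed
\end{theorem}

This differs from the theorem on $K$ in three ways. The structure is much larger than $H(\eta^+)$. It has the predicate $\mu_\eta$, whose removal is left open in \cite{Ka}. Finally, the cardinals below $\dd$ are not covered. Our first result removes the first two differences. It also dispenses with the parameter $\hh_\eta$.

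\begin{main}
\hfill
\begin{parts}
\item\label{ma} There is one formula which, for every cardinal $\lambda\in[\dd,\Theta]$, defines the set of proper initial segments of $\hh\|\lambda$ over $(H(\lambda),\in)$ without parameters.
\item\label{mb} For every $\hod$-cardinal $\eta\in[\dd,\Theta)$, the premouse $\hh^+_\eta$ belongs to $H(\eta^+)$ and is definable over $(H(\eta^+),\in)$ from the ordinal $\eta$, uniformly in $\eta$.
\item\label{mc} If a universal $\Sigma^2_1$ set of reals is added as a predicate, then part \ref{ma} holds for all uncountable cardinals $\lambda\leq\Theta$, and part \ref{mb} holds for all infinite $\hod$-cardinals $\eta<\Theta$.
\end{parts}
\end{main}
\begin{proof}
See Section \ref{s:local}.
\end{proof}

The third difference cannot be removed. The next theorem shows that the literal analogue of the theorem on $K$ is false for $\hh$. It also shows that no smaller ordinal can replace $\dd$, either in Theorem \ref{kasum} or in parts \ref{ma} and \ref{mb} of the Main Theorem.

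\begin{theorem}\label{sharp}
There is a club $C\subseteq\dd$ of $\hod$-cardinals such that the following are equivalent for all $\eta\in C$.
\begin{parts}
\item\label{sa} $\cof(\eta)>\omega$.
\item\label{sb} $\hh_\eta^+$ is definable over $H(\eta^+)$ from $\hh_\eta$.
\item\label{sc} Every member of $\ps(\eta)\cap\hod$ is definable over $H(\eta^+)$ from $\hh_\eta$ and ordinals.
\end{parts}
Moreover, if $\eta\in C$ and $\cof(\eta)=\omega$, then the conclusion of Theorem \ref{kasum} fails at $\eta$, even if ordinal parameters are allowed.
\end{theorem}
\begin{proof}
See Section \ref{s:below}.
\end{proof}

The last theorem explains what the measure contributes to Theorem \ref{kasum}. It generates all of $\ps(\eta)$, and it does so in finitely many steps. In particular, the Main Theorem implies Theorem \ref{kasum}. On the other hand, one cannot simply erase $\mu_\eta$ from the statement of Theorem \ref{kasum}.

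\begin{theorem}\label{measure}
\hfill
\begin{parts}
\item\label{ea} Let $\eta\in[\dd,\Theta)$ be a $\hod$-cardinal. Then $\ps(\eta)$, $\ps(\eta)\cap\hod$, and the set of relations on $\eta$ coding $\hh^+_\eta$ are elements of $\LL^\eta_\omega$, definable there from $\eta$. Furthermore, $H(\eta^+)\subseteq\LL^\eta_{\chi_\eta}$.
\item\label{eb} There are a $\hod$-cardinal $\eta\in(\dd,\Theta)$ and an ordinal $\gamma>\eta$ such that $L_\gamma(\hh_\eta^\omega)$ satisfies $\mathrm{ZF}^-+{}$``$\ps([\eta]^\omega)$ exists'', but omits a member of $\ps(\eta)\cap\hod$.
\end{parts}
\end{theorem}
\begin{proof}
See Section \ref{s:measure}.
\end{proof}

Two matters are not settled here. We do not reduce the Global Assumption to $\mathrm{AD}^{L(\R)}$, and we do not determine at which $\eta\in\dd\setminus C$ condition \ref{sb} of Theorem \ref{sharp} holds.

\subsection{Notation}

Premice have Mitchell--Steel indexing. We write $M|\xi$ for the level of $M$ of ordinal height $\xi$, and $M\|\xi$ for its passive version. The height of $M$ is $o(M)$, and $J(M)$ is the next level above a sound $M$. If $\eta$ is the largest cardinal of $M$, then $\eta^{+M}$ means $o(M)$. An ordinal $\xi$ is a \emph{cutpoint} of $M$ if no extender $E$ on the $M$-sequence satisfies $\crit(E)<\xi\leq\lh(E)$.

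The models, extenders and embeddings of a normal tree $\T$ are $\M^\T_\alpha$, $E^\T_\alpha$ and $i^\T_{\alpha,\beta}$. Its main branch embedding is $i^\T$. If $\T$ has limit length, then $\M(\T)$ is its common part model and $\delta(\T)=o(\M(\T))$. We use the following without comment (cf.\ \cite[Lemma 3.5]{St10}). The lengths $\lh(E^\T_\alpha)$ strictly increase. Each model after $\M^\T_\alpha$ agrees with $\M^\T_\alpha$ strictly below $\lh(E^\T_\alpha)$, and has $\lh(E^\T_\alpha)$ as a successor cardinal.

\subsection{Prerequisites}

We assume familiarity with \cite{St10}. The facts that we need from the $\hod$ analysis are stated in Section \ref{s:limit}. Here we list those from descriptive set theory. Note first that if $\eta<\Theta$, then all $\omega$-sequences from $\eta$ which lie in $V$ are in $L(\R)$, since they are coded by reals.

\begin{theorem}[Martin, Steel, Solovay]\label{dst}
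There are a $\Sigma^2_1$ set $U\subseteq\R^2$ and a tree $T\in\hod$ on $\omega\times\omega\times\dd$ with $U=p[T]$ such that the following hold.
\begin{parts}
\item\label{da} If a set of reals is $\Sigma_1$ over $L(\R)$ in the parameters $\R$ and $z\in\R$, then it is a section $U_y$ with $y$ recursive in $z$.
\item\label{db} Every $\boldsymbol\Delta^2_1$ set is a section of $p[T{\restriction}\xi]$ for some $\xi<\dd$.
\item\label{dc} If $x\in\HC$ and $(\HC,\in,A)\models\psi[x]$ for some set of reals $A\in L(\R)$, then there is such an $A$ which is $\boldsymbol\Delta^2_1$.
\end{parts}
\end{theorem}
\begin{proof}
See \cite{MS} and \cite[Section 2]{KW}. The tree $T$ comes from a $\Sigma^2_1$ scale on a good universal set. Part \ref{db} holds because $\dd$ is regular and each norm of the scale is bounded on every $\boldsymbol\Delta^2_1$ subset of $U$.
\end{proof}

We fix $U$ and $T$ for the rest of the paper.

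\begin{theorem}[Moschovakis]\label{coding}
Suppose that $f\in L(\R)$ maps a set of reals onto $\eta$. Then every member of $\ps(\eta)$ has the form $f[B]$, where $B$ is $\boldsymbol\Sigma^1_1$ in the prewellordering induced by $f$ and its strict part.
\end{theorem}
\begin{proof}
This is an instance of the Coding Lemma \cite[Section 7D]{Mo}.
\end{proof}

\begin{theorem}\label{games}
Suppose that $\omega\leq\eta<\Theta$.
\begin{parts}
\item $\mu_\eta$ belongs to $L(\R)$ and is an ultrafilter there.
\item\label{gb} If $\eta<\dd$, then some $h\in L(\R)$ maps a set of reals onto an ordinal $\geq\eta$ and has the following property. Let $S\subseteq[\eta]^\omega$ be in $L(\R)$. Let two players alternately choose $x_n\in\dom(h)$, the second player winning iff $\{h(x_n):n<\omega\}\cap\eta\in S$. Then one of them has a winning quasi-strategy in $L(\R)$.
\end{parts}
\end{theorem}
\begin{proof}
The first part is derived from \cite{Ne} in \cite[Section 6]{Ka}. The second is due to Harrington and Kechris \cite{HK}. We need it only for the last sentence of Theorem \ref{sharp}.
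\end{proof}

\subsection{Outline of the Proof}

Two ideas are taken from \cite{Ka}. The first is to read $\hh_\eta^+$ off the normal iteration from a countable mouse to $\hh$. The second is to make this description available to $L(\R)$ by requiring that all pseudo-iterates of the mouse give the same answer.

In \cite{Ka}, the branches of the iteration are assembled from countable hulls by means of $\mu_\eta$. We observe that the relevant part of the iteration is a single element of $H(\eta^+)$. So $H(\eta^+)$ only has to recognize it, and for that it suffices to know which countable premice are iterable (Sections \ref{s:Q} and \ref{s:normal}). The resulting step from $\hh_\eta$ to $\hh^+_\eta$ works at every infinite cardinal. It can therefore be iterated from $\omega$, which eliminates the parameter. Above $\dd$, iterability is expressed by quantifying over trees on ordinals (Section \ref{s:local}).

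Section \ref{s:measure} compares $H(\eta^+)$ with Kasum's structure. Section \ref{s:below} deals with $\eta<\dd$. There we find many $\eta$ such that $\hh_\eta$ is the direct limit of the iterates of one countable mouse $K$. A local definition of $\hh^+_\eta$ would pull back to a $\Sigma_1$ definition of $\ps(o(K))\cap\hod_K$, and the scale property of $\Sigma^2_1$ rules this out.

\section{Q-structures}\label{s:Q}

We isolate a class of possibly uncountable trees which are determined by their first model and their target. The arguments of this section are standard.

\begin{definition}
A premouse $Q$ is \emph{countably iterable} iff every countable premouse which embeds elementarily into $Q$ has an $\omega_1$-iteration strategy in $L(\R)$.\qed
\end{definition}

Countable iterability passes to initial segments and to elementary substructures.

\begin{lemma}\label{stack}
Suppose that
\begin{assume}
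\item $Q_0,Q_1$ are sound, countably iterable premice with $Q_0|\delta=Q_1|\delta$,
\item $\rho_\omega(Q_i)\leq\delta$ for $i<2$,
\item for $i<2$, either $\delta=o(Q_i)$ or $\delta$ is a cardinal and a cutpoint of $Q_i$.
\end{assume}
Then $Q_0\unlhd Q_1$ or $Q_1\unlhd Q_0$.
\end{lemma}
\begin{proof}
By taking a hull, we may assume that both premice are countable. In $L(\R)$ they are $(\omega_1+1)$-iterable, because $\omega_1$ is measurable there. Their coiteration has all its critical points $\geq\delta$, so the proof of \cite[Corollary 3.12]{St10} applies.
\end{proof}

\begin{lemma}\label{branch}
Suppose that
\begin{assume}
\item $\T$ is a normal tree of limit length,
\item $Q\unrhd\M(\T)$ is sound and $\delta(\T)$ is not Woodin in $J(Q)$,
\item $b$ is a cofinal branch of $\T$, and $J(Q)$ is an initial segment of the wellfounded part of $\M^\T_b$.
\end{assume}
Then $b$ is the only such branch, and it belongs to every inner model of $\mathrm{ZFC}$ which contains $\T$ and $Q$.
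\end{lemma}
\begin{steps}
\item If $c\neq b$ were another such branch, then $\delta(\T)$ would be Woodin with respect to all of its subsets lying in the wellfounded parts of both $\M^\T_b$ and $\M^\T_c$. This is the branch uniqueness theorem of Martin and Steel \cite[Theorem 6.10]{St10}. So $b$ is unique, and remains so in every generic extension of $V$.

\item Let $W$ be an inner model as in the statement. Let $G$ be $V$-generic for $\col(\omega,\theta)$, where $\theta$ is so large that $\T$ and $Q$ are countable in $W[G]$. The existence of a branch as above is a $\Sigma^1_1$ fact about codes for $\T$ and $Q$. It holds in $V[G]$, and therefore in $W[G]$.

\item By uniqueness, the branch found in $W[G]$ is $b$, and it is definable there from $\T$ and $Q$. The collapse is homogeneous, so $b\in W$.\qedhere
\end{steps}

\begin{definition}
Suppose that $\T$ is a normal tree of limit length and $b$ is a cofinal wellfounded branch of $\T$. A \emph{certificate} for $b$ is a tame, countably iterable $Q\lhd\M^\T_b$ such that $\delta(\T)\leq o(Q)<o(\M^\T_b)$ and $\delta(\T)$ is not Woodin in $J(Q)$.\qed
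\end{definition}

\begin{definition}
Suppose that $M$ is a countable premouse and $K$ is a passive premouse. A normal tree $\uu$ on $M$ \emph{leads to $K$} iff
\begin{parts}
\item $\uu$ has a last model, and $K$ is a proper initial segment of it,
\item every extender used in $\uu$ has length at most $o(K)$,
\item for every limit $\alpha<\lh(\uu)$, the branch $[0,\alpha)_\uu$ of $\uu{\restriction}\alpha$ has a certificate.\qed
\end{parts}
\end{definition}

\begin{proposition}\label{unique}
At most one tree on $M$ leads to $K$.
\end{proposition}
\begin{steps}
\item Suppose that $\uu$ leads to $K$. If $\alpha+1<\lh(\uu)$, then $\lh(E^\uu_\alpha)$ is the least $\xi\leq o(K)$ with $\M^\uu_\alpha|\xi\neq K|\xi$. So $\M^\uu_\alpha$ and $K$ determine whether $\uu$ continues past $\alpha$ and, if it does, which extender it uses.

\item It remains to see that a tree $\T$ of limit length has at most one branch with a certificate. Let $b_0,b_1$ have certificates, and let $Q_0,Q_1$ be the shortest ones. Put $\delta:=\delta(\T)$.

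\item If $o(Q_i)>\delta$, then $\delta$ is Woodin in $Q_i$, by minimality. Hence $\rho_\omega(Q_i)\leq\delta$, and $\delta$ is a cutpoint of $Q_i$ by tameness. So Lemma \ref{stack} applies, and minimality gives $Q_0=Q_1$. By Lemma \ref{branch}, $b_0=b_1$.\qedhere
\end{steps}

\section{Suitable Premice and Their Direct Limit}\label{s:limit}

This section collects known results. All iteration strategies in the next two paragraphs are required to be in $L(\R)$.

For a countable transitive $a$, the stack of all sound iterable $a$-premice projecting to $a$ is denoted by $\lp(a)$. A countable premouse $M\models\mathrm{ZFC}^-$ is \emph{suitable} if it has a largest cardinal $\delta$, which is Woodin and a strong cutpoint, and the following hold.
\begin{itemize}
\item For $\xi\leq\delta$, we have $\lp(M\|\xi)\subseteq M$. If $\xi$ is a strong cutpoint, then $\lp(M\|\xi)$ is $M\|\xi^{+M}$, regarded as a premouse over $M\|\xi$.
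\item No $\xi<\delta$ is Woodin in $\lp(M\|\xi)$.
\end{itemize}

Consider the countable normal trees on a suitable $M$ whose branches are all given by iterable Q-structures. Such a tree $\T$ of limit length is \emph{short} if there is an iterable Q-structure over $\M(\T)$, and \emph{maximal} otherwise. The \emph{normal pseudo-iterates} of $M$ are the nondropping last models of these trees, together with the premice $\lp(\M(\T))$ for maximal $\T$. We call $M$ \emph{short tree iterable} if the following hold for these trees.
\begin{itemize}
\item One-step normal extensions have wellfounded last models, and nondropping last models are suitable.
\item Each short tree has a cofinal wellfounded branch realizing its Q-structure.
\item Each maximal tree has a nondropping cofinal branch with a suitable model.
\end{itemize}
See \cite[Section 6]{SW} or \cite[Sections 3--5]{Ka} for a full treatment. Having a strategy in $L(\R)$ is a $\Sigma^2_1$ property, and all other quantifiers in these definitions range over $\HC$. Hence \emph{all these notions are definable over $(\HC,\in,U)$ without parameters}.

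Let $\M$ be $\M_\omega$ cut at the successor of its least Woodin cardinal, with its canonical strategy in $V$. Let $\ii$ be the set of its countable nondropping iterates, which are called super-suitable in \cite{Ka}. They are tame, and they form a countably directed system under the iteration maps. We denote the direct limit by $\M_\infty$, and the limit maps by $\pi_{P,\infty}$.

\begin{theorem}[Steel, Woodin]\label{hodan}
\hfill
\begin{parts}
\item\label{ha} $\Theta$ is the largest cardinal and the only Woodin cardinal of $\M_\infty$, and $\M_\infty\|\Theta=\hh$.
\item\label{hb} Every $P\in\ii$ is suitable and short tree iterable. Its levels below its Woodin cardinal have $\omega_1$-iteration strategies in $L(\R)$.
\item\label{hc} If $R$ is a normal pseudo-iterate of $P\in\ii$, then $R$ is an iterate of $P$. In particular, $R\in\ii$ and $\ran(\pi_{P,\infty})\subseteq\ran(\pi_{R,\infty})$.
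\item\label{hd} Any two suitable, short tree iterable premice have a common normal pseudo-iterate.
\item\label{he} If $a$ is countable and transitive, then every subset of $a$ which is ordinal definable from $a$ in $L(\R)$ belongs to $\lp(a)$.
\end{parts}
\end{theorem}
\begin{proof}
See \cite[Section 6]{SW}, and \cite[Sections 2--6]{Ka} for the present formulation.
\end{proof}

\begin{corollary}\label{levels}
Every $Q\lhd\hh$ is tame and countably iterable.
\end{corollary}
\begin{proof}
Any countable subset of $Q\cup\{Q\}$ is contained in $\ran(\pi_{P,\infty})$ for some $P\in\ii$. Apply Theorem \ref{hodan}\ref{hb} to $\pi_{P,\infty}^{-1}(Q)$.
\end{proof}

\begin{theorem}[Schlutzenberg, Steel]\label{normal}
For every $P\in\ii$, there is in $V$ a normal tree $\T_P$ on $P$ with last model $\M_\infty$, whose main branch does not drop and has embedding $\pi_{P,\infty}$.
\end{theorem}
\begin{proof}
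This is a consequence of full normalization \cite[Theorem 1.1]{Sch1}. The deduction is carried out in \cite[Section 7]{Ka}.
\end{proof}

\section{HOD as a Normal Iterate in $H(\eta^+)$}\label{s:normal}

The analysis of the main branch in the next proof follows \cite[Section 9]{Ka}. That paper works with the $\eta$th model of $\T_P$. We use the first model which agrees with $\hh$ through $\eta$. Since this model can come earlier, we give the whole argument.

\begin{proposition}\label{key}
Suppose that
\begin{assume}
\item $\eta<\Theta$ is an infinite cardinal of $\hod$,
\item $P\in\ii$ and $\eta\in\ran(\pi_{P,\infty})$.
\end{assume}
Then some tree $\uu$ on $P$ leads to $\hh_\eta$. Letting $N$ be its last model, we have that
\begin{parts}
\item\label{ka} $N\|\eta^{+N}=\hh^+_\eta$,
\item\label{kb} the main branch of $\uu$ does not drop, and $i^\uu(\xi)=\pi_{P,\infty}(\xi)$ whenever $\pi_{P,\infty}(\xi)\leq\eta$,
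\item\label{kc} $\uu$, together with its models and embeddings, belongs to $H(\eta^+)$.
\end{parts}
\end{proposition}
\begin{steps}
\item Write $\M_\alpha$, $E_\alpha$, $i_{\alpha,\beta}$ for the objects of $\T_P$. Let $\infty$ be its last node and $b:=[0,\infty]_{\T_P}$. Let $\gamma$ be least such that $\gamma=\infty$ or $\lh(E_\gamma)>\eta$. Put $\uu:=\T_P{\restriction}(\gamma+1)$ and $N:=\M_\gamma$.

\item\label{nooverlap} \textbf{Claim.} No extender $E$ used along $b$ satisfies $\crit(E)\leq\eta<\lh(E)$.

Suppose that $E$ does, and that it is applied to $\M_\beta$. Put $\kappa:=\crit(E)=\crit(i_{\beta,\infty})$. By assumption, $\eta=i_{\beta,\infty}(\eta')$ for some $\eta'$. If $\eta'<\kappa$, then $\eta=\eta'<\kappa$. If $\eta'\geq\kappa$, then $\eta\geq i_{\beta,\infty}(\kappa)\geq\lh(E)$. Both are impossible.

\item Let $\beta$ be the largest element of $b$ which is $\leq\gamma$. If $\beta=\infty$, then $\beta=\gamma$. Otherwise, let $\zeta+1$ be the next node of $b$. Then $\zeta\geq\gamma$, so $\lh(E_\zeta)>\eta$. By \ref{nooverlap} and normality,
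\[
\eta<\crit(E_\zeta)<\lh(E_\beta),
\]
and again $\beta=\gamma$.

\item Thus $\gamma\in b$, and $i_{\gamma,\infty}\colon N\to\M_\infty$ is either the identity or has critical point above $\eta$. That critical point is a limit cardinal of $N$, so it exceeds $\eta^{+N}$. This gives parts \ref{ka} and \ref{kb}, and shows that $\hh_\eta\lhd N$.

\item\label{Qlevel} Let $\alpha\leq\gamma$ be a limit ordinal and $\delta:=\delta(\uu{\restriction}\alpha)$. Then $\delta\leq\eta$ is a limit cardinal of $\hh$. Either $\alpha=\infty$, or $\lh(E_\alpha)$ is a cardinal of $\M_\infty$ above $\delta$. In both cases $\M_\alpha\|\delta^{+\hh}=\hh\|\delta^{+\hh}$. Now $\delta$ is not Woodin in $\hh$. So there is a shortest $Q_\alpha\lhd\hh\|\delta^{+\hh}$ of height $\geq\delta$ such that $\delta$ is not Woodin in $J(Q_\alpha)$. By Corollary \ref{levels}, $Q_\alpha$ is a certificate for $[0,\alpha)_\uu$. Hence $\uu$ leads to $\hh_\eta$.

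\item Let $W:=L[P,\hh]$, an inner model of $\mathrm{ZFC}$ contained in $L(\R)$. The tree $\uu$ is produced by the following recursion. At successor steps, use the least disagreement with $\hh_\eta$, stopping if there is none. At a limit $\alpha$, define $Q_\alpha$ from $\hh$ as in \ref{Qlevel}, and take the branch whose model extends $J(Q_\alpha)$. By Lemma \ref{branch} and induction on $\alpha$, the recursion gives the same result in $W$ as in $V$. So $\uu\in W$.

\item The lengths of the extenders of $\uu$ increase and are at most $\eta$. So in $W$, the length of $\uu$ has cardinality at most $|\eta|$. The same holds for $P$ if $\eta\geq\omega_1$, and then it holds for all models of $\uu$. If $\eta<\omega_1$, then $\uu$ is a countable tree on a countable premouse. In either case we get part \ref{kc}.\qedhere
\end{steps}

\begin{corollary}\label{small}
For every infinite $\hod$-cardinal $\eta<\Theta$, we have $\hh^+_\eta\in H(\eta^+)$. Consequently, every uncountable cardinal $\lambda\leq\Theta$ is a limit of $\hod$-cardinals.\qed
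\end{corollary}

\section{Local Definition of HOD in $H(\lambda)$}\label{s:local}

We now describe the passage from $\hh_\eta$ to $\hh^+_\eta$ without mentioning $\ii$.

\begin{definition}
Suppose that $K,K'$ are passive premice and $\eta:=o(K)<\Theta$. Then $K'$ is a \emph{successor} of $K$ iff there is a suitable, short tree iterable $M$ with the following property. For every normal pseudo-iterate $R$ of $M$, some tree $\uu\in H(\eta^+)$ on $R$ leads to $K$, and its last model $N$ satisfies $N\|\eta^{+N}=K'$.\qed
\end{definition}

\begin{proposition}\label{succ}
Suppose that $\eta<\Theta$ is an infinite cardinal of $\hod$. Then $\hh^+_\eta$ is the unique successor of $\hh_\eta$.
\end{proposition}
\begin{steps}
\item Fix $P\in\ii$ with $\eta\in\ran(\pi_{P,\infty})$. By Theorem \ref{hodan}\ref{hc}, Proposition \ref{key} applies to every normal pseudo-iterate of $P$. So $P$ witnesses that $\hh_\eta^+$ is a successor of $\hh_\eta$.

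\item Let $M$ witness that $K'$ is a successor of $\hh_\eta$. By Theorem \ref{hodan}\ref{hd}, $M$ and $P$ have a common normal pseudo-iterate $R$. By Proposition \ref{unique}, only one tree on $R$ leads to $\hh_\eta$. Its last model $N$ satisfies $K'=N\|\eta^{+N}=\hh^+_\eta$.\qedhere
\end{steps}

\begin{definition}
A passive premouse $K$ of height ${<}\Theta$ is \emph{correct} iff for every infinite cardinal $\eta$ of $K$, the premouse $K\|\eta^{+K}$ is a successor of $K\|\eta$.\qed
\end{definition}

\begin{corollary}\label{correct}
The correct premice are exactly the $\hh_\eta$, where $\eta<\Theta$ is an infinite cardinal of $\hod$.
\end{corollary}
\begin{proof}
Each such $\hh_\eta$ is correct by Proposition \ref{succ}. Conversely, let $K$ be correct, and let $\eta$ range over the infinite cardinals of $K$ together with $o(K)$. We show by induction that $\eta$ is a $\hod$-cardinal and $K\|\eta=\hh_\eta$. This is clear for $\eta=\omega$ and at limits of cardinals. The successor step is Proposition \ref{succ}.
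\end{proof}

\begin{lemma}\label{express}
There is one formula which, for every uncountable cardinal $\lambda\leq\Theta$, defines the set of correct premice of height ${<}\lambda$ over $(H(\lambda),\in,U)$.
\end{lemma}
\begin{steps}
\item Every member of $H(\lambda)$ is coded by a bounded subset $A$ of $\lambda$. Collapsing a hull inside $L[A]$, we see that it lies in a transitive model of $\mathrm{ZFC}^-$ which belongs to $H(\lambda)$. Hence $H(\lambda)$ expresses correctly the notions of premouse, normal tree and elementary embedding.

\item If $Q\in H(\lambda)$, then all maps from countable premice into $Q$ are in $H(\lambda)$. The predicate $U$ tells which countable premice have strategies in $L(\R)$. So countable iterability is definable, and with it the relation ``$\uu$ leads to $K$''.

\item The notions of Section \ref{s:limit} which occur in the definition of a successor are definable over $(\HC,\in,U)$. The remaining quantifier ranges over $H(\eta^+)$, which for $\eta<\lambda$ is a subset of $H(\lambda)$ definable from $\eta$.\qedhere
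\end{steps}

It remains to dispose of $U$. Fix a formula $\psi$ such that $u\in U$ iff $(\HC,\in,A)\models\psi[u]$ for some set of reals $A\in L(\R)$.

\begin{lemma}\label{defU}
Suppose that $\hh_{\dd}\subseteq X\subseteq L(\R)$. Then $u\in U$ iff there are an ordinal $\xi$, a tree $S\in X$ on $\omega\times\omega\times\xi$, and a real $y$ such that $(\HC,\in,p[S]_y)\models\psi[u]$.
\end{lemma}
\begin{proof}
Each $p[S]_y$ is in $L(\R)$, which gives one direction. For the other, use parts \ref{dc} and \ref{db} of Theorem \ref{dst}, and note that $T{\restriction}\xi\in\hh_{\dd}$ for all $\xi<\dd$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\lambda\leq\Theta$ be an uncountable cardinal. By Corollaries \ref{small} and \ref{correct}, the proper initial segments of $\hh\|\lambda$ are the initial segments of the correct premice in $H(\lambda)$. Also, $\hh^+_\eta$ is the unique correct premouse with largest cardinal $\eta$, and it belongs to $H(\eta^+)$. So Lemma \ref{express} gives part \ref{mc}.

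If $\lambda\geq\dd$, apply Lemma \ref{defU} with $X=H(\lambda)$. All branches through a tree $S\in H(\lambda)$ lie in $H(\lambda)$, so the lemma defines $U$ over $(H(\lambda),\in)$ without parameters. This gives parts \ref{ma} and \ref{mb}.
\end{proof}

\section{The Role of the Measure}\label{s:measure}

We use countable hulls of trees as in \cite[Section 8]{Ka}. Instead of recovering the branches one at a time, we apply the measure just once, to the whole tree.

\begin{proposition}\label{surj}
Suppose that $\eta\in[\dd,\Theta)$ is a $\hod$-cardinal. Then $\LL^\eta_\omega$ contains a map from a set of reals onto $\eta$.
\end{proposition}
\begin{steps}
\item The sets $\R$ and $[\eta]^\omega$ belong to $\LL^\eta_\omega$. So does $U$, by Lemma \ref{defU} with $X=\hh_\eta$. Therefore every relation definable over $(\HC,\in,U)$ belongs to $\LL^\eta_\omega$, once it is transferred to real codes.

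\item For $\sigma\in[\eta]^\omega$, let $K_\sigma$ be the transitive collapse of the $\Sigma_1$ hull of $\sigma$ in $\hh_\eta$. That a real codes $K_\sigma$ is expressed by a quantifier over $\hh_\eta^\omega$.

\item Let $\alpha<\eta$, and let the real $w$ code a pair $(M,\xi)$, where $M$ is a countable premouse and $\xi<o(M)$. Let $S(w,\alpha)$ be the set of all $\sigma$ for which some countable tree $\uu$ on $M$ leads to $K_\sigma$, has a nondropping main branch, and satisfies $i^\uu(\xi)=\otp(\sigma\cap\alpha)$. Put
\[
f:=\{(w,\alpha):S(w,\alpha)\in\mu_\eta\}.
\]
The sets $S(w,\alpha)$ are uniformly definable over a fixed $\LL^\eta_n$ with $n<\omega$. Hence $f\in\LL^\eta_\omega$.

\item If $\alpha<\alpha'$ and $\alpha\in\sigma$, then $\otp(\sigma\cap\alpha)<\otp(\sigma\cap\alpha')$. By Proposition \ref{unique}, $\sigma\notin S(w,\alpha)\cap S(w,\alpha')$. Since club many $\sigma$ contain $\alpha$, it follows that $f$ is a function.

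\item Let $\alpha<\eta$. Choose $P\in\ii$ and $\xi$ such that $\eta\in\ran(\pi_{P,\infty})$ and $\alpha=\pi_{P,\infty}(\xi)$. Let $\uu$ be given by Proposition \ref{key}, so that $i^\uu(\xi)=\alpha$.

\item In $V$, let $X$ be a countable elementary substructure of a large rank initial segment, containing $P$, $\uu$, $\alpha$, $\eta$, and a sequence of certificates for the branches of $\uu$. Put $\sigma:=X\cap\eta$. The collapse of $X$ fixes $P$, sends $\hh_\eta$ to $K_\sigma$, and sends $\alpha$ to $\otp(\sigma\cap\alpha)$. The collapse of a certificate embeds elementarily into that certificate, so it is tame and countably iterable. Hence the collapse of $\uu$ leads to $K_\sigma$.

\item It follows that if $w$ codes $(P,\xi)$, then $S(w,\alpha)$ contains a club. So $f(w)=\alpha$.\qedhere
\end{steps}

\begin{proof}[Proof of Theorem \ref{measure}\ref{ea}]
By Proposition \ref{surj} and Theorem \ref{coding}, all members of $\ps(\eta)$ lie in one $\LL^\eta_n$ with $n<\omega$. Since $\LL^\eta_\omega\subseteq L(\R)$, we get $\ps(\eta)\in\LL^\eta_\omega$. Using G\"odel pairing, we also get $\ps(\eta\times\eta)\in\LL^\eta_\omega$. The structure $(H(\eta^+),\in)$ is interpreted in $\ps(\eta\times\eta)$ by means of wellfounded extensional relations. So the Main Theorem gives the assertions about $\ps(\eta)\cap\hod$ and the codes for $\hh^+_\eta$.

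Finally, $\LL^\eta_{\chi_\eta}$ satisfies $\mathrm{ZF}^-$, so it contains the transitive collapses of these relations. Thus it includes $H(\eta^+)$, which is definable over it from $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}\ref{eb}]\hfill
\begin{pfenum}
\item We work in $L(\R)$. Fix $\theta>\Theta$ such that $L_\theta(\R)$ satisfies $\mathrm{ZF}^-$ and contains $H(\Theta)$ and $\ps([\Theta]^\omega)$. Any sufficiently large successor cardinal will do (cf.\ \cite[Section 10]{Ka}).

\item For $\xi<\Theta$, let $X_\xi$ be the set of points definable in $L_\theta(\R)$ from reals and ordinals below $\xi$. Every element of $L_\theta(\R)$ is definable from a real and an ordinal, so $X_\xi\prec L_\theta(\R)$. The set $X_\xi\cap\Theta$ is transitive and is an image of $\R$. So it is an ordinal below $\Theta$.

\item Define a continuous increasing sequence $(\xi_i:i\leq\omega_1)$ by $\xi_0:=\dd$ and $\xi_{i+1}:=X_{\xi_i+1}\cap\Theta$. Put $\eta:=\xi_{\omega_1}$. As $\Theta$ is regular, $\eta<\Theta$. We have $X_\eta\cap\Theta=\eta$, so $\eta$ is a limit of cardinals. In particular, it is a $\hod$-cardinal.

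\item Let $L_\gamma(\R)$ be the transitive collapse of $X_\eta$. The collapse sends $\Theta$ to $\eta$ and $\hh$ to $\hh_\eta$. Since $\cof(\eta)=\omega_1$, every $\omega$-sequence from $\hh_\eta$ has its range in a proper level of $\hh_\eta$. That level is an image of $\R$ in $L_\gamma(\R)$. So $L_\gamma(\R)$ computes $\hh_\eta^\omega$ correctly, and $L_\gamma(\hh_\eta^\omega)=L_\gamma(\R)$.

\item By elementarity, this model satisfies the required theory, and $\eta$ is regular in it. Hence it omits the ordinal definable set $\{\xi_i:i<\omega_1\}$.\qedhere
\end{pfenum}
\end{proof}

\section{Local Definability below $\dd$}\label{s:below}

Let $D$ be the set of successor cardinals of $\hh$ below $\dd$ which are cutpoints of $\hh$. We need the following part of Steel's analysis of $\hod\|\dd$. Strategies here act on countable stacks of normal trees in which each new round starts from a nondropping iterate.

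\begin{theorem}[Steel]\label{cut}
The set $D$ is cofinal in $\dd$. Suppose that $P\in\ii$ and $\pi_{P,\infty}(\xi)=\eta\in D$. Then $P\|\xi$ has a unique iteration strategy in $L(\R)$. The direct limit of its countable nondropping iterates is $\hh_\eta$. The limit map is $\pi_{P,\infty}{\restriction}(P\|\xi)$, and it is cofinal.
\end{theorem}
\begin{proof}
See \cite{St95} and \cite[Section 8]{St10}. We recall why the two limits agree. The premouse $P\|\xi$ has no Woodin cardinal, so its strategy is determined by Q-structures, and is the one inherited from $P$. Since $\xi$ is a cutpoint and a successor cardinal, a nondropping normal tree on $P$ splits in two. The first part is a tree on $P\|\xi$. The second part is a tree on the resulting iterate of $P$, with critical points above the image of $\xi$.
\end{proof}

Let $C$ be the closure of $D$ in $\dd$. It is a club, and its elements are cardinals and cutpoints of $\hh$. By Theorem \ref{cut}, the elements of $D$ have cofinality $\omega$.

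\subsection{Countable Cofinality}

We prove a statement which does not depend on the choice of a local structure.

\begin{definition}
A set $Y$ is \emph{$\Sigma_1$-determined by $a$} iff $Y$ is the unique solution in $L(\R)$ of a $\Sigma_1$ formula with the parameters $a$ and $\R$.\qed
\end{definition}

This relation is transitive. The last steps of the next proof adapt the classical argument that the set of ordinal definable reals is not $\Delta^2_1$.

\begin{proposition}\label{negative}
Suppose that $\eta\in C$ and $\cof(\eta)=\omega$. Then $\ps(\eta)\cap\hod$ is not $\Sigma_1$-determined by $\hh_\eta$.
\end{proposition}
\begin{steps}
\item By countable directedness, choose $P\in\ii$ such that the range of $\pi:=\pi_{P,\infty}$ contains $\eta$ and, if $\eta\notin D$, includes a cofinal subset of $D\cap\eta$. Put $\bar\eta:=\pi^{-1}(\eta)$ and $K:=P\|\bar\eta$.

\item\label{det} \textbf{Claim.} The pair $(\hh_\eta,\pi{\restriction}K)$ is $\Sigma_1$-determined by $K$.

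Suppose first that $\eta\in D$. By Theorem \ref{cut}, the pair is characterized by the assertion that some level of $L(\R)$ contains an iteration strategy for $K$ with this direct limit and this limit map. The assertion is $\Sigma_1$ in $K$ and $\R$.

Suppose now that $\eta\notin D$. Then $\bar\eta$ is a limit of cutpoints of $P$. So for $\xi<\bar\eta$, we have $\pi(\xi)\in D$ iff $\xi$ is a successor cardinal and a cutpoint of $K$. Make the same assertion for all these $K\|\xi$ at once, and take the unions of the limits and of the limit maps. By the choice of $P$, the unions are $\hh_\eta$ and $\pi{\restriction}K$.

\item Let $\hod_K$ be the class of sets which are hereditarily ordinal definable from $K$ in $L(\R)$. It is a model of $\mathrm{ZFC}$ containing $K$ and $T$. Put
\[
Z:=\{\pi^{-1}[A]:A\in\ps(\eta)\cap\hod\}.
\]

\item \textbf{Claim.} $Z=\ps(\bar\eta)\cap\hod_K$.

By \ref{det}, each member of $Z$ is ordinal definable from $K$. Conversely, let $B\in\ps(\bar\eta)\cap\hod_K$. By Theorem \ref{hodan}\ref{he} and the suitability of $P$, we have $B\in\lp(K)\subseteq P$. Then $\pi(B)\in\ps(\eta)\cap\hod$ and $B=\pi^{-1}[\pi(B)]$.

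\item As $\bar\eta$ is countable and $Z$ is wellorderable in $L(\R)$, determinacy implies that $Z$ is countable. So there is $g\in L(\R)$ which is $\hod_K$-generic for $\col(\omega,\bar\eta)$. Fix a real $z\in\hod_K[g]$ coding a copy of $K$ with universe $\omega$. Through $z$, subsets of $\bar\eta$ are identified with reals.

\item Suppose that the proposition fails. By \ref{det}, $Z$ is then $\Sigma_1$-determined by $K$, and hence by $z$. So the set
\[
Y:=\{y\in\R: y\text{ codes, through }z\text{, an enumeration of }Z\}
\]
is $\Sigma_1$ over $L(\R)$ in $z$ and $\R$. It is nonempty because $Z$ is countable.

\item By Theorem \ref{dst}\ref{da}, $Y$ is the projection of a tree in $L[T,z]\subseteq\hod_K[g]$. By the absoluteness of wellfoundedness, $Y$ has a member in $\hod_K[g]$.

\item Thus $\ps(\bar\eta)\cap\hod_K$ is countable in $\hod_K[g]$. This is a contradiction, since $\col(\omega,\bar\eta)$ preserves the successor of $\bar\eta$ in $\hod_K$.\qedhere
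\end{steps}

\begin{lemma}\label{structures}
Suppose that $\eta\in C$. Then $H(\eta^+)$ and the structure $\LL^\eta_{\chi_\eta}$ are $\Sigma_1$-determined by $\hh_\eta$.
\end{lemma}
\begin{steps}
\item From any surjection of $\R$ onto $\eta$, Theorem \ref{coding} produces $\ps(\eta)$, and transitive collapses then produce $H(\eta^+)$. Any such surjection also produces $[\eta]^\omega$ and $\hh_\eta^\omega$. The results do not depend on the surjection. So these sets are $\Sigma_1$-determined by $\hh_\eta$.

\item Consider the games of Theorem \ref{games}\ref{gb}, now for arbitrary maps $h\in L(\R)$ from a set of reals onto an ordinal $\geq\eta$. Call $S\subseteq[\eta]^\omega$ \emph{enforceable} if, for some such $h$, one of the players has a quasi-strategy in $L(\R)$ which guarantees that $\{h(x_n):n<\omega\}\cap\eta\in S$. This is a $\Sigma_1$ property of $S$, $\eta$ and $\R$.

\item An enforceable set contains a club. Indeed, in $V$, let $X$ be a countable elementary substructure containing $\eta$, $h$ and the quasi-strategy. Let the opponent enumerate $X\cap\dom(h)$, and choose all answers inside $X$. The outcome is $X\cap\eta$.

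\item By Theorem \ref{games}\ref{gb}, for $S\in L(\R)$, either $S$ or its complement is enforceable. So $S\in\mu_\eta$ iff $S$ is enforceable, and $S\notin\mu_\eta$ iff its complement is enforceable.

\item Hence the recursion $\xi\mapsto\LL^\eta_\xi$ is $\Sigma_1$ over $L(\R)$ in $\hh_\eta$ and $\R$. Since $\LL^\eta_{\chi_\eta}$ is the first level past $\eta$ satisfying a fixed theory, the lemma follows.\qedhere
\end{steps}

\begin{corollary}\label{fails}
Suppose that $\eta\in C$ and $\cof(\eta)=\omega$. Let $W$ be $H(\eta^+)$ or $\LL^\eta_{\chi_\eta}$. Then some member of $\ps(\eta)\cap\hod$ is not definable over $W$ from $\hh_\eta$ and ordinals.
\end{corollary}
\begin{proof}
The set of subsets of $\eta$ which are so definable is included in $\hod$. By Lemma \ref{structures}, it is $\Sigma_1$-determined by $\hh_\eta$. By Proposition \ref{negative}, it is not all of $\ps(\eta)\cap\hod$.
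\end{proof}

\subsection{Uncountable Cofinality}

Here iterability can be verified by embeddings into $\hh_\eta$. We use the following form of condensation.

\begin{lemma}[Schlutzenberg]\label{cond}
Suppose that $H\lhd\hh$ is passive, $r\in H$, and $\theta\leq\rho_1(H)$ is an infinite cardinal of $H$. Then there is $q\in H$ such that $\hull^H_1(\theta\cup\{q\})$ contains $r$ and collapses to an initial segment of $H$.
\end{lemma}
\begin{proof}
By \cite[Lemma 2.3]{Sch2}, the conclusion holds for every sound, $(0,\omega_1+1)$-iterable passive premouse $H$. So it holds for the passive proper levels of each $P\in\ii$. This is a first order property of $P$, and it passes to $\M_\infty$.
\end{proof}

\begin{proposition}\label{positive}
Suppose that $\eta\in C$ and $\cof(\eta)>\omega$. Then $\hh^+_\eta$ is definable over $H(\eta^+)$ from $\hh_\eta$.
\end{proposition}
\begin{steps}
\item Let $\mathcal S$ be the set of all sound premice $N\in H(\eta^+)$ such that
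\begin{itemize}
\item $\hh_\eta\lhd N$, $\eta$ is a cutpoint of $N$, and $\rho_\omega(N)=\eta$,
\item every countable elementary substructure of $N$ embeds elementarily into a proper initial segment of $\hh_\eta$.
\end{itemize}
This set is definable over $H(\eta^+)$ from $\hh_\eta$. We show that its stack is $\hh^+_\eta$.

\item\label{linear} By Corollary \ref{levels}, the members of $\mathcal S$ are countably iterable. By Lemma \ref{stack}, they are linearly ordered by $\unlhd$. So each of them is determined by its height and belongs to $\hod$. Being sound with projectum $\eta$, it has height below $\eta^{+\hod}$.

\item Let $\hh_\eta\lhd N\lhd\hh$ with $\rho_\omega(N)=\eta$, and let $X\prec N$ be countable. The level $H:=J(N)$ is sound and has $\rho_1(H)=\eta$. Since $\eta\notin D$, it is a limit cardinal of $\hh$. As $\cof(\eta)>\omega$, there is an infinite cardinal $\theta<\eta$ of $\hh$ with $X\subseteq\hull^H_1(\theta\cup\{p_1(H)\})$.

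\item Apply Lemma \ref{cond} with $r=(N,p_1(H))$. The resulting hull includes $X\cup\{N\}$. Its collapse is a level of $\hh$ which has cardinality $\theta$ in $\hh$, so it is a proper initial segment of $\hh_\eta$. The collapsing map embeds $X$ elementarily into the image of $N$. Hence $N\in\mathcal S$.

\item Such levels $N$ are cofinal in $\hh^+_\eta$. Together with \ref{linear}, this shows that the stack of $\mathcal S$ is $\hh^+_\eta$.\qedhere
\end{steps}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Proposition \ref{positive}, condition \ref{sa} implies condition \ref{sb}. Every element of $\hh^+_\eta$ is definable from $\hh^+_\eta$ and an ordinal, namely its position in the order of construction. So \ref{sb} implies \ref{sc}. By Corollary \ref{fails} for $W=H(\eta^+)$, condition \ref{sc} implies \ref{sa}. The last assertion follows in the same way from Corollary \ref{fails} for $W=\LL^\eta_{\chi_\eta}$.
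\end{proof}

\begin{thebibliography}{99}

\bibitem{GSS} M.~Gitik, R.~Schindler, and S.~Shelah. Pcf theory and Woodin cardinals. In \emph{Logic Colloquium '02}, Lecture Notes in Logic 27, 2006.

\bibitem{HK} L.~A. Harrington and A.~S. Kechris. On the determinacy of games on ordinals. \emph{Annals of Mathematical Logic} 20 (1981).

\bibitem{Ka} O.~Kasum. Local definability of HOD in $L(\R)$. arXiv preprint, 2023.

\bibitem{KW} P.~Koellner and W.~H. Woodin. Large cardinals from determinacy. In \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{MS} D.~A. Martin and J.~R. Steel. The extent of scales in $L(\R)$. In \emph{Cabal Seminar 79--81}, Lecture Notes in Mathematics 1019, Springer, 1983.

\bibitem{Mo} Y.~N. Moschovakis. \emph{Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.

\bibitem{Ne} I.~Neeman. Inner models and ultrafilters in $L(\R)$. \emph{Bulletin of Symbolic Logic} 13 (2007).

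\bibitem{Sch1} F.~Schlutzenberg. Full normalization for transfinite stacks. arXiv:2102.03359.

\bibitem{Sch2} F.~Schlutzenberg. The definability of the extender sequence $\mathbb E$ from $\mathbb E{\restriction}\aleph_1$ in $L[\mathbb E]$. \emph{Journal of Symbolic Logic} 89 (2024), 427--459.

\bibitem{St95} J.~R. Steel. $\hod^{L(\R)}$ is a core model below $\Theta$. \emph{Bulletin of Symbolic Logic} 1 (1995).

\bibitem{St10} J.~R. Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{SW} J.~R. Steel and W.~H. Woodin. HOD as a core model. In \emph{Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III}, Cambridge University Press, 2016.

\end{thebibliography}
\end{document}
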